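\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\CT}{\mathcal{A}}
\newcommand{\Trees}{\mathcal{T}_{b_1,\dots,b_n}}
\newcommand{\Facts}{\mathcal{C}_{a_1,\dots,a_n}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\graft}{graft}

\begin{document}

\title[Stanley trees and factorizations: a short proof]{A short proof of the
bijection between \\ Stanley trees and factorizations of a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
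\subjclass[2020]{Primary: 05A19; Secondary: 05C05}

\begin{abstract}
Trokowska and \'Sniady found an algorithm that turns minimal factorizations of a
long cycle into the decorated plane trees counted by top-degree coefficients of
Stanley character polynomials, and they proved that it is a bijection. We give a
short, self-contained proof of their theorem, for the same algorithm. We show
that the algorithm is composed of two maps that are easy to invert: one folds a
path, and the other inserts letters into cyclic words in monotone order. No
counting formula is used. The second map also gives a direct Pr\"ufer-type code
for the trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Normalized characters and Stanley polynomials}

Let $\lambda$ be a Young diagram with $N\geq k$ boxes and let $\chi^\lambda$ be
the corresponding irreducible character of $\Sym{N}$. Its normalized value on a
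cycle of length $k$ is
\[ \Ch_k(\lambda)=N(N-1)\cdots(N-k+1)\,
   \frac{\chi^\lambda(k,1^{N-k})}{\chi^\lambda(1^N)}. \]
Stanley \cite{Sta03,Sta06} showed that, for a diagram
$\mathbf{p}\times\mathbf{q}$ built from rectangles of sizes $p_i\times q_i$, this
is a polynomial in the side lengths, and he conjectured a combinatorial formula
for the coefficients. Rattan \cite{Rat08} proved the top-degree part of the
formula, and F\'eray \cite{Fer10} proved all of it. In the top degree the formula
counts plane trees.

\subsection{Stanley trees}

Write $[m]=\{1,\dots,m\}$. Consider a plane tree whose vertices are properly
colored black and white, whose black vertices are $1,\dots,n$, and whose edges
are labeled bijectively by $[k]$. It is a \emph{Stanley tree of type
$(b_1,\dots,b_n)$} if each black vertex $y$ is the largest neighbor of exactly
$b_y$ white vertices. This forces $k=b_1+\cdots+b_n+n-1$. The set of these trees
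is denoted by $\Trees$.

Up to sign, the coefficient of $p_1\cdots p_n\,q_1^{b_1}\cdots q_n^{b_n}$ in
$\Ch_k(\mathbf{p}\times\mathbf{q})$ equals $|\Trees|/(k-1)!$. As explained in
\cite[Section~1.3]{TS}, results of Do{\l}\k{e}ga, F\'eray and \'Sniady
\cite{DFS10} on free cumulants then give
\begin{equation}\label{eq:count}
  |\Trees|=(k-1)!\;k^{n-1}\qquad\text{whenever } b_1,\dots,b_n\geq 1.
\end{equation}

\subsection{Minimal factorizations of long cycles}

Let $a_1,\dots,a_n\geq 2$ satisfy $\sum_y(a_y-1)=k-1$. A \emph{minimal
factorization of type $(a_1,\dots,a_n)$} is a tuple $(\sigma_1,\dots,\sigma_n)$
in $\Sym{k}$ such that $\sigma_y$ is a cycle of length $a_y$ and
$\sigma_1\cdots\sigma_n$ is a cycle of length $k$. The set of these tuples is
denoted by $\Facts$. It also has $(k-1)!\,k^{n-1}$ elements, by a theorem of
Biane \cite{Bia96} that extends the one of D\'enes \cite{Den59} on
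transpositions; see also \cite{DL15}.

\subsection{The main result: a short proof}

Trokowska and \'Sniady \cite{TS,Woj21} explained this coincidence by an algorithm
$\CT$ that reshapes a tree by two local moves, \emph{bend} and \emph{jump}. Their
proof follows the moves through several invariants, recovers the factors from the
output by a long case analysis, and deduces surjectivity from \eqref{eq:count}
and Biane's theorem. They mention a direct proof of surjectivity but omit it
because of its length. We know of no other proof.

We prove their theorem for the same algorithm, without using any of the results
quoted above. The idea is that a Stanley tree falls apart into $n$ stars, one for
each black vertex, and $n-1$ edges that connect them. Away from the path between
the vertices $1$ and $n$, a factorization is simply a recipe for attaching the
stars. The factor $\sigma_y$ supplies a star, a connecting edge, and one more
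label $c_y$, and the loose end of the connecting edge is put right after the edge
$c_y$. If this is done in monotone order, it can be undone by erasing the loose
ends in the opposite order.

Several ingredients come from \cite[Sections~3--5]{TS}: the assignment of a white
vertex to its largest neighbor, the depth-first order of the edges in the output,
the segments of the spine with their bald and hairy edges, and the greedy
extraction of increasing subsequences. Inserting each new letter right after an
old one is the Chinese restaurant construction of Dubins and Pitman
\cite[Section~3.1]{Pit06}. What is new is the decomposition of $\CT$ into two maps
with explicit two-sided inverses, and the single invariant that proves it.

\subsection{Overview of the paper}

Section~\ref{sec:main} states the theorem and recalls the algorithm.
Sections~\ref{sec:spine} and~\ref{sec:ribs} construct and invert the two maps.
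Section~\ref{sec:alternative} shows that their composition is $\CT$.
Section~\ref{sec:conclusion} concludes the proof and derives a code for Stanley
trees.

\section{The main result: the algorithm is a bijection}
\label{sec:main}

\begin{thm}[Trokowska and \'Sniady {\cite[Theorem~2.1]{TS}}]\label{thm:main}
Let $n\geq 2$ and $b_1,\dots,b_n\geq 1$. Put $a_y=b_y+1$ for $y\in\{1,n\}$ and
$a_y=b_y+2$ for $1<y<n$. Then the algorithm $\CT$ described below is well defined,
its output does not depend on the choices it allows, and it is a bijection from
$\Facts$ onto $\Trees$.
\end{thm}

We keep these parameters fixed. Both sets involve the same $k$, and the word
\emph{label} always means an element of $[k]$.

We record a bicolored plane tree by the cyclic words of edges around its vertices.
\emph{Black words are read clockwise and white words counterclockwise}, and the
terms ``before'' and ``after'' refer to these orders.

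\subsection{The first step: from a factorization to a tree}
\label{sec:first}

Given cycles $\sigma_1,\dots,\sigma_n\in\Sym{k}$ of lengths $a_1,\dots,a_n$, take
black vertices $y\in[n]$ and white vertices $c\in[k]$. Join $y$ to the points of
the cycle $\sigma_y$, arranged counterclockwise in the order of that cycle. The
following fact is classical; for transpositions it is due to D\'enes
\cite{Den59}.

\begin{lem}\label{lem:tree}
This graph is a tree if and only if $(\sigma_1,\dots,\sigma_n)\in\Facts$.
\end{lem}

\begin{proof}
The graph has $k+n$ vertices and $k+n-1$ edges. If the product is a long cycle,
the graph is connected and hence a tree. Conversely, build the tree by adding its
black vertices one at a time. Each joins distinct components, and multiplying a
permutation by a cycle whose points lie in distinct orbits merges these orbits.
So the orbits of $\sigma_1\cdots\sigma_y$ are the sets of white vertices of the
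components after step $y$. For $y=n$ there is only one.
\end{proof}

In any of our trees, the \emph{spine} is the path between the black vertices $1$
and $n$, and the \emph{parent} of a non-spine vertex is its neighbor towards the
spine.

In the tree of a minimal factorization, the \emph{anchor} $\alpha(c)$ of a white
vertex $c$ is its parent if $c$ is off the spine, and the smaller of its two spine
neighbors otherwise. The edge from $c$ to $\alpha(c)$ is a \emph{root}, and we
denote it also by $c$. All other edges are \emph{spare}. They are of two kinds:
\begin{itemize}
\item the edge $\bar c$ from a white spine vertex $c$ to its larger spine
neighbor;
\item the edge $t_y$ from a black non-spine vertex $y$ to its parent, which we
call $c_y$.
\end{itemize}
We call such a vertex $y$ \emph{low} if $y<\alpha(c_y)$ and \emph{high} if
$y>\alpha(c_y)$. Let $L_c$ and $H_c$ list the edges $t_y$ to the low and to the
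high children of $c$, respectively, in increasing order of $y$. Give the vertex
$c$ the white word
\begin{equation}\label{eq:initial}
 (c\,H_c\,L_c)\ \text{ if $c$ is off the spine},\qquad
 (c\,H_c\,L_c\,\bar c)\ \text{ if $c$ is on the spine}.
\end{equation}
The resulting plane tree is called $T_1$. The \emph{cluster} $c$ is the set of
edges incident with $c$ in $T_1$.

\subsection{The building blocks: bend and jump}

Each move removes one spare edge $t$. Capital letters denote possibly empty words,
and the vertices not shown are unchanged.

The \emph{bend at $t$} needs one more edge $e$ after $t$ at the black end. It
glues $t$ onto $e$:
\[ \text{black: } (t\,e\,X)\mapsto(e\,X),\qquad
   \text{white: } (t\,P),\ (e\,Q)\mapsto(e\,Q\,P). \]

The \emph{jump at $t$} needs two more edges $e,f$ after $t$ at the black end, and
an edge $g\neq t$ before $t$ at the white end. It is given by
\begin{align*}
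 \text{black: }& (t\,e\,f\,X),\ (g\,Y)\mapsto(f\,X),\ (g\,e\,Y),\\
 \text{white: }& (g\,t\,P),\ (e\,Q),\ (f\,Q')\mapsto(g\,P),\ (e\,Q\,f\,Q').
\end{align*}
Both moves turn a plane tree into a plane tree.

\subsection{The second step: removing the spare edges}

Starting from $T_1$, treat the clusters one at a time. The white spine vertices
come first, in any order. The others follow, in any order that puts each of them
before its descendants. To treat a cluster, go through its spare edges in
increasing order of their black ends. Jump at an edge $t_y$ with $y$ high, and
bend at every other spare edge. In the end only the $k$ roots remain. The tree
they form, with the root $c$ labeled $c$, is the output of $\CT$.

\begin{remark}
This is the algorithm of \cite[Section~2]{TS}, written with words. Our moves are
the operations $\mathbb{B}_{x,y}$ and $\mathbb{J}_{x,y}$ of that paper, where $y$
is the black end of $t$ and $x$ is the anchor of its cluster. The edges $t,e,f$
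are called $E_1,E_2,E_3$ there, and the black end of $g$ is called $j$. Where
\cite{TS} deletes an edge and passes its label to a replacement, we regard the two
as the same edge. The jump is used there under the condition that $g$ is the root
of the cluster of $t$, which we verify in Section~\ref{sec:alternative}. We omit
the flags ``touched'' and ``untouched'', which do not affect the trees produced.
\end{remark}

\section{The spine: folding}
\label{sec:spine}

For a nonempty set $S\subseteq[n]$, a \emph{Stanley tree on $S$} is a bicolored
plane tree with the set of black vertices $S$ and with distinct labels on the
edges, in which each $y\in S$ is the largest neighbor of exactly $b_y$ white
vertices. These white vertices, together with $y$, span the \emph{star} of $y$.
The stars partition the vertex set.

Suppose that $1,n\in S$. The word of a white spine vertex splits into two
\emph{halves}, each beginning with a spine edge. An edge in a half is a
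\emph{record} if its black end is larger than those of all earlier edges in that
half. The tree is a \emph{core} if every edge at a white spine vertex is a record
and every black vertex is adjacent to a white spine vertex. In a core, the white
non-spine vertices are leaves.

A \emph{caterpillar} is a bicolored plane tree with a set of black vertices
$S\supseteq\{1,n\}$, all of them on the spine, in which each $y\in S$ has degree
$a_y$ and the white vertices have distinct labels. Thus $y$ is adjacent to exactly
$b_y\geq 1$ leaves. Anchors, roots and the edges $\bar c$ are defined as in
Section~\ref{sec:first}, so the white words have the form $(c)$ or $(c\,\bar c)$.

\begin{propos}\label{prop:fold}
Bending at all spare edges of a caterpillar $K$, in any order, gives one and the
same tree $\fold(K)$, in which the edge $c$ has the black end $\alpha(c)$. The map
$\fold$ is a bijection from caterpillars onto cores.
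\end{propos}

\begin{proof}
A bend leaves every root at its black end. Every black vertex carries a root, so
all the bends are possible. A bend at $t$ exchanges the predecessors of $t$ and
$e$ in the white words and then erases $t$. Hence two bends with disjoint pairs
$\{t,e\}$ commute. Otherwise three edges $t,t',e$ are consecutive at a black
vertex, and both orders turn $(t\,P)$, $(t'P')$, $(e\,Q)$ into $(e\,Q\,P'P)$. So
the order is irrelevant.

Call a spare edge of $K$ \emph{bald} if it is followed at its black end by the
other spine edge, and \emph{hairy} if it is followed by an edge to a leaf. A black
vertex has a leaf, so it carries at most one bald edge. Cut the spine into
\emph{segments} at the black vertices that carry none.

An inner black vertex of a segment carries a spare edge, so it is not a local
minimum along the spine. Therefore the black vertices of a segment first increase
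and then decrease. Each inner one carries exactly one bald edge, so the segment
has exactly one hairy edge, which ends at its largest vertex. Read from a suitable
end, the black vertices of the segment are
\[ u_1<\dots<u_r<v_s>\dots>v_1\qquad(r,s\geq 1), \]
with the hairy edge lying between $u_r$ and $v_s$. Let $p_i$ (for $i\leq r$) and
$q_j$ (for $j<s$) be the white vertices of the segment anchored at $u_i$ and
$v_j$. Let $q_s$ be the leaf whose edge follows the hairy edge. The black words
contain the blocks
\begin{equation}\label{eq:blocks}
 \bar p_i\,p_{i+1}\ \ (i<r),\qquad \bar q_j\,q_{j+1}\ \ (j<s-1),\qquad
 \bar q_{s-1}\,\bar p_r\,q_s,
\end{equation}
where $\bar q_{s-1}$ is omitted if $s=1$. The bends at $\bar p_1,\dots,\bar p_r$
produce the white word $(q_s\,p_1\cdots p_r)$. The bends at
$\bar q_1,\dots,\bar q_{s-1}$ then complete it to
\begin{equation}\label{eq:merged}
 (p_1\cdots p_r\ q_1\cdots q_s).
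\end{equation}
So the segment and the leaf $q_s$ become a single white spine vertex, with the
halves $p_1\cdots p_r$ and $q_1\cdots q_s$. All its edges are records. Its largest
neighbor is $v_s$, the vertex that lost a leaf. Hence $\fold(K)$ is a core.

Conversely, take any core. The word of each white spine vertex can be written in
exactly one way as \eqref{eq:merged}, with halves $p_1\cdots p_r$ and
$q_1\cdots q_s$ whose black ends $u_i$ and $v_j$ satisfy $u_r<v_s$. Split this
vertex into the vertices $(p_i\,\bar p_i)$ for $i\leq r$, $(q_j\,\bar q_j)$ for
$j<s$, and $(q_s)$. Insert the new spare edges into the black words so as to form
the blocks \eqref{eq:blocks}. This replaces the vertex by a path through
$u_1,\dots,u_r,v_s,\dots,v_1$ and a leaf at $v_s$. Now every black vertex $y$ lies
on the spine and has $b_y$ leaves, so we have a caterpillar. Its bald edges sit
exactly at the inner black vertices of these paths, so the paths are its segments.
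The two constructions are therefore inverse to each other.
\end{proof}

\section{The ribs: grafting}
\label{sec:ribs}

\subsection{Systems of ribs}

Let $R$ be a Stanley tree on $S$. For a label $c$ used in $R$, let its anchor
$\alpha(c)$ be the black end of the edge $c$. A \emph{system of ribs} on $R$
assigns to each $y\in[n]\setminus S$ a label $c_y$ and a word
\[ D_y=e_y\,f_y\,h_1\cdots h_m \]
of length $b_y+1\geq 2$, subject to two conditions.
\begin{itemize}
\item[(R1)] Taken together, the words $D_y$ list each label not used in $R$ once,
and no other labels. We put $\alpha(c)=y$ for the letters $c$ of $D_y$.
\item[(R2)] Iterating the map $y\mapsto\alpha(c_y)$ leads from every $y\notin S$
into $S$.
\end{itemize}
As before, $y$ is low if $y<\alpha(c_y)$ and high if $y>\alpha(c_y)$. The
definition involves only $S$, the labels of $R$ and their anchors, so it applies
to caterpillars too. A caterpillar $K$ and the core $\fold(K)$ have the same
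systems of ribs.

\begin{lem}\label{lem:split}
The elements of $\Facts$ correspond bijectively to the pairs $(K,\rho)$, where $K$
is a caterpillar and $\rho$ is a system of ribs on $K$.
\end{lem}

\begin{proof}
In the tree $T_1$, the black spine vertices and their neighbors span a caterpillar
$K$. Every other black vertex $y$ has a parent $c_y$ and a black word of the form
$(t_y\,D_y)$, and these data form a system of ribs. Conversely, given $(K,\rho)$,
join each $y\notin S$ to $c_y$ and to the letters of $D_y$, in this clockwise
order. By (R2) the result is a tree with the same spine as $K$, in which $c_y$ is
the parent of $y$. Now apply Lemma~\ref{lem:tree}.
\end{proof}

\subsection{Grafting and its inverse}

Let $\rho$ be a system of ribs on a Stanley tree $R$. The \emph{piece} of
$y\notin S$ consists of the black vertex $y$ and $b_y$ white vertices, with the
following words:
\[ \begin{array}{lll}
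 & \text{black word} & \text{white words}\\[2pt]
 \text{$y$ low:} & (e_y\,f_y\,h_1\cdots h_m) & (f_y),\ (h_1),\dots,(h_m)\\[2pt]
 \text{$y$ high:} & (f_y\,h_1\cdots h_m) & (e_y\,f_y),\ (h_1),\dots,(h_m).
\end{array} \]
It is a star with one extra edge $e_y$. This edge has a \emph{loose end}, which is
white if $y$ is low and black if $y$ is high. We obtain $\graft(R,\rho)$ from $R$
and the pieces as follows.
\begin{itemize}
\item[(G1)] For the low vertices $y$ in \emph{decreasing} order, insert $e_y$
right after $c_y$ in the \emph{white} words.
\item[(G2)] For the high vertices $y$ in \emph{increasing} order, insert $e_y$
right after $c_y$ in the \emph{black} words.
\end{itemize}
The letter $c_y$ is present when it is needed. Indeed, the letters still missing
at that moment have anchors $\leq y$ in (G1) and $\geq y$ in (G2).

\begin{example}
Let $n=6$ and $b_1=\dots=b_6=1$, and take the factorization
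\[ \big((1,2),\ (3,7,6),\ (2,4,3),\ (2,9,8),\ (8,11,10),\ (3,5)\big). \]
Subscripts will indicate black vertices. The caterpillar has the black words
$(1\ 2)_1$, $(\bar 2\ 3\ 4)_3$, $(\bar 3\ 5)_6$, and it folds to a core with the
white spine vertex $(2\ 3\ 5)$. The vertex $2$ is low, with $c_2=3$ and $e_2=6$.
The vertices $4$ and $5$ are high, with $c_4=2$, $e_4=8$ and $c_5=8$, $e_5=10$.
Grafting gives the tree
\begin{align*}
\text{black: }&(1\ 2\ 8\ 10)_1,\ (6\ 7)_2,\ (3\ 4)_3,\ (9)_4,\ (11)_5,\ (5)_6,\\
\text{white: }&(1),\ (7),\ (4),\ (8\ 9),\ (10\ 11),\ (2\ 3\ 6\ 5).
\end{align*}
The largest neighbors of its white vertices are $1,\dots,6$, in this order.
\end{example}

We say that a tree $T$ \emph{extends} $R$ if $R$ is a labeled plane subtree of $T$
and, at each white vertex of $R$, every edge outside $R$ has a smaller black end
than the nearest edge of $R$ before it. In that case the white vertices of $R$
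have the same largest neighbors in $T$ as in $R$. So if $T\in\Trees$, then $R$ is
spanned by the stars of $T$ with centers in $S$.

\begin{propos}\label{prop:graft}
For a fixed Stanley tree $R$ on $S$, the map $\rho\mapsto\graft(R,\rho)$ is a
bijection from the systems of ribs on $R$ onto the trees in $\Trees$ that extend
$R$.
\end{propos}

\begin{proof}
Fix words $D_y$ satisfying (R1), and declare each $y\notin S$ low or high
arbitrarily. This determines the pieces. An \emph{attachment} is any way of
inserting all loose ends into the words of their own color in $R$ and in the
pieces. Given an attachment, the \emph{host} of $e_y$ is the nearest letter before
its loose end that is not itself a loose end. Let $z(y)$ be the anchor of the
host. Then $e_y$ joins the piece of $y$ to the piece of $z(y)$, or to $R$ if
$z(y)\in S$.

Every attachment arises by (G1) and (G2) from exactly one choice of the labels
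$c_y$, each taken among the letters present at its step. To find them, erase the
loose ends in the opposite order and note the predecessor of each. For every $y$
there are two possibilities. Either $c_y$ is the host of $e_y$, and then
$z(y)=\alpha(c_y)$. Or $c_y$ is a loose end $e_x$ inserted earlier, and then
$\alpha(c_y)=x$ and $z(y)=z(x)$, where $x>y$ in (G1) and $x<y$ in (G2). Induction
on the order of insertion now gives two facts.
\begin{itemize}
\item We have $\alpha(c_y)>y$ for all low $y$ and $\alpha(c_y)<y$ for all high $y$
if and only if
\begin{equation}\label{eq:hosts}
 z(y)>y\ \text{ for all low } y,\qquad z(y)<y\ \text{ for all high } y.
\end{equation}
\item The vertex $z(y)$ is reached from $y$ by one or more steps
$x\mapsto\alpha(c_x)$. So (R2) holds if and only if iterating $z$ leads from every
$y\notin S$ into $S$, that is, if and only if the attachment is a tree.
\end{itemize}
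Thus systems of ribs correspond bijectively to families of pieces together with an
attachment that is a tree and satisfies \eqref{eq:hosts}.

For a low $y$, the edge $e_y$ makes $y$ a neighbor of the white end of its host.
For a high $y$, it makes $z(y)$ a neighbor of a white vertex in the piece of $y$.
Hence \eqref{eq:hosts} says exactly that the tree extends $R$ and that each
$y\notin S$ is the largest neighbor of all $b_y$ white vertices of its piece. Such
a tree belongs to $\Trees$, and the piece of $y$ is its star together with the
edge that leaves the star towards $R$.

Conversely, let $T\in\Trees$ extend $R$. Then $R$ and the stars of the vertices
$y\notin S$ partition the vertex set of $T$. Let $e_y$ be the edge that leaves the
star of $y$ towards $R$. Declare $y$ low if $e_y$ leaves from the black vertex of
the star, and high if it leaves from a white one. The star together with $e_y$ is
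the piece of exactly one word $D_y$. So $T$ is an attachment of exactly one family
of pieces in the manner just described, and it satisfies \eqref{eq:hosts}.
\end{proof}

\begin{lem}\label{lem:core}
Every $T\in\Trees$ extends exactly one core.
\end{lem}

\begin{proof}
Suppose that $T$ extends a core $R$ on $S$. The two trees have the same spine, and
the records of $T$ are exactly the edges of $R$ at white spine vertices. So $S$ is
the set of black ends of the records of $T$, and $R$ is spanned by the stars with
centers in $S$. This proves uniqueness.

For existence, define $S$ and $R$ in this way. The spine edges are records, and so
is the edge from a white spine vertex to its largest neighbor. Hence $R$ contains
the spine. Every vertex of $S$ is adjacent to a white spine vertex, so $R$ is
connected, and it is a Stanley tree on $S$. Since $T$ has no cycles, the edges of
$R$ at a white spine vertex are exactly the records there, and every other white
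vertex of $R$ has only one neighbor in $R$, namely its largest. So $R$ is a core
and $T$ extends it.
\end{proof}

\section{Alternative description of the bijection}
\label{sec:alternative}

\begin{propos}\label{prop:same}
Let a minimal factorization correspond to $(K,\rho)$ under Lemma~\ref{lem:split}.
Then all moves prescribed by $\CT$ are possible, and the output is
$\graft(\fold(K),\rho)$.
\end{propos}

\begin{proof}
We describe the tree at an arbitrary moment of the algorithm. Let $K'$ be the
result of applying to $K$ the bends at those edges $\bar c$ that have been removed
so far. Call $y\notin S$ \emph{done} if $t_y$ has been removed. For each label $c$
define two words beginning with $c$, by recursion from the leaves of $T_1$ towards
the spine.
\begin{itemize}
\item The word $W_c$ is obtained from $c\,H_c\,L_c$ by erasing $t_y$ if $y$ is high
and done, and by replacing $t_y$ with $W_{e_y}$ if $y$ is low and done.
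\item The word $B_c$ is $c\,B_{e_{y_l}}\cdots B_{e_{y_1}}$, where $y_1<\dots<y_l$
are the high children of $c$ that are done.
\end{itemize}

\emph{We claim that the words of the current tree arise as follows. Take the words
of $K'$ and of the pieces of the done vertices. For every other $y\notin S$, take
the black word $(t_y\,D_y)$ and a white word $(c)$ for each letter $c$ of $D_y$.
Then substitute $W_c$ for each root $c$ in the white words, and $B_c$ for each root
$c$ in the black words.}

At the start this is \eqref{eq:initial}. Whenever the claim holds, each $W_c$ and
each $B_c$ occurs as a block exactly once, possibly inside a longer one. We check
that each move preserves the claim.

\smallskip
\emph{Bend at $\bar c$.} The edge after $\bar c$ at its black end is the same as in
$K'$. The white words are cut just before this edge and just before $\bar c$, hence
between the substituted blocks. So the move amounts to the same bend in $K'$.

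\smallskip
\emph{Bend at $t_y$, with $y$ low.} The edge after $t_y$ is $e_y$, and its white
word is $(W_{e_y})$. The bend removes this word and puts the block $W_{e_y}$ in the
place of $t_y$ in $W_{c_y}$. It also erases $t_y$ from the black word of $y$. These
are exactly the changes that the claim requires when $y$ becomes done.

\smallskip
\emph{Jump at $t_y$, with $y$ high.} Put $c=c_y$. The cluster $e_y$ is treated after
$c$, so $B_{e_y}=e_y$, and $t_y$ is followed at $y$ by $e_y$ and $f_y$. The high
children of $c$ that are done are those smaller than $y$, so $t_y$ is preceded at
its white end by the root $g=c$. The jump erases $t_y$ from $W_c$ and joins
$(W_{e_y})$ and $(W_{f_y})$ into $(W_{e_y}W_{f_y})$. It erases $t_y$ and $e_y$ from
the black word of $y$, and puts $e_y$ right after $c$ in $B_c$. Again these are
exactly the required changes.

\smallskip
At the end $K'=\fold(K)$ and every $y\notin S$ is done. In particular
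$W_c=c\,W_{e_{x_1}}\cdots W_{e_{x_d}}$, where $x_1<\dots<x_d$ are the low children
of $c$. The rules (G1) and (G2) perform the same substitutions $c\mapsto W_c$ and
$c\mapsto B_c$. Indeed, the letters inserted right after $c$ end up in the reverse
of the order of insertion, and each is followed by whatever is later inserted
behind it.
\end{proof}

\section{Conclusion. Proof of Theorem~\ref{thm:main}}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:same}, the algorithm is well defined and, whatever choices
are made, it equals the composition
\[ (\sigma_1,\dots,\sigma_n)\ \longmapsto\ (K,\rho)\ \longmapsto\
   (\fold(K),\rho)\ \longmapsto\ \graft(\fold(K),\rho). \]
The first map is a bijection from $\Facts$ onto caterpillars with ribs, by
Lemma~\ref{lem:split}. The second is a bijection onto cores with ribs, by
Proposition~\ref{prop:fold}. The third is a bijection onto $\Trees$, by
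Proposition~\ref{prop:graft} and Lemma~\ref{lem:core}.
\end{proof}

The inverse is explicit. Find the core from the records, erase the loose ends while
noting their predecessors, and unfold the white spine vertices.

\medskip

It is remarked in \cite[Section~1.4]{TS} that no direct bijection was known between
$\Trees$ and a Cartesian product of cardinality \eqref{eq:count}. Grafting alone
provides one. We use Pr\"ufer's bijection \cite{Pru18} in the following form: given
a tree on $[n]$ rooted at $n$, repeatedly remove the smallest non-root leaf and
write down its parent; this is a bijection from such trees onto
$[n]^{n-2}\times\{n\}$. We refine it as Du and Liu do in
\cite[Proposition~2.4]{DL15}.

\begin{corollary}
For $n\geq 2$ and $b_1,\dots,b_n\geq 1$ there is an explicit bijection between
$\Trees$ and the set of pairs $(\gamma,w)$, where $\gamma\in\Sym{k}$ is a cycle of
length $k$ and $w\in[k]^{n-1}$. In particular, \eqref{eq:count} holds.
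\end{corollary}

\begin{proof}
Every $T\in\Trees$ extends exactly one Stanley tree on $\{n\}$, namely its star with
center $n$. This star is given by a cyclic word $(D_n)$ of length $b_n$. By
Proposition~\ref{prop:graft}, the tree $T$ is encoded by $(D_n)$, the words
$D_1,\dots,D_{n-1}$, and labels $c_1,\dots,c_{n-1}$ such that $y\mapsto\alpha(c_y)$
is the parent map of a tree on $[n]$ rooted at $n$.

Run Pr\"ufer's procedure on this tree, but write down $c_y$ instead of
$\alpha(c_y)$ when $y$ is removed. This encodes the labels $c_y$ bijectively by a
word $w\in[k]^{n-1}$ whose last letter occurs in $D_n$. Write $D_n$ starting from
that letter, and put $\gamma=(D_n\,D_1\cdots D_{n-1})$. Every pair $(\gamma,w)$
arises exactly once, because the words $D_y$ have known lengths and are recovered by
reading $\gamma$ from the last letter of $w$.
\end{proof}

\end{document}
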